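\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{enumerate}
\usepackage[margin=1.30in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zeq}{Z^{=}}
\newcommand{\Zne}{Z^{\neq}}
\newcommand{\Sbar}{\overline{S}}
\newcommand{\sharpP}{\#\mathsf{P}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Non-real Potts partition functions]{Non-real Potts partition functions are hard to approximate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jaeger, Vertigan, and Welsh (1990) determined where the Potts partition function, or Tutte polynomial, is hard to evaluate exactly. We solve the corresponding problem for approximate evaluation of the Potts partition function at all non-real algebraic parameters. Apart from their polynomial-time cases, approximating either the modulus or the argument is $\sharpP$-hard, even on graphs of bounded degree and large girth. The proof uses iterated cones over theta graphs.
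\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

All graphs in this paper are connected and loopless, and may have parallel edges. The \emph{Potts partition function}, or \emph{random-cluster partition function}, of a graph $G=(V,E)$ is
\[
Z(G;q,y)=\sum_{A\subseteq E}q^{c(A)-1}(y-1)^{|A|},
\]
where $c(A)$ is the number of components of $(V,A)$. We have divided the customary expression by $q$, so that the case $q=0$ is not trivial. This is the Tutte polynomial in other coordinates:
\begin{equation}\label{eq:tutte}
Z(G;q,y)=(y-1)^{|V|-1}\,T_G(x,y)\qquad\text{when }q=(x-1)(y-1).
\end{equation}

Fix algebraic numbers $q$ and $y$, not both real. The evaluation of $Z$ is trivial if $q=1$ or $y=1$. Jaeger, Vertigan, and Welsh \cite{JVW} proved that it takes polynomial time at the four \emph{special points}
\[
(q,y)=(2,\pm i),\qquad (q,y)=(3,e^{\pm2\pi i/3}),
\]
and that it is $\sharpP$-hard in all the remaining cases. We call these remaining pairs \emph{admissible}. Thus an algebraic pair $(q,y)$ is admissible if it is neither in $\mathbb{R}^2$ nor special, and $q\neq1$, $y\neq1$.

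The analogous classification for \emph{approximate} evaluation has been pursued in a long series of papers. At real points approximation can be easier than exact evaluation, as for the ferromagnetic Ising model \cite{JS}, and large parts of the real plane were classified by Goldberg and Jerrum \cite{GJ08,GJ14}. Among the results for non-real points, Kuperberg \cite{Kup} treated the Jones polynomial at roots of unity, Goldberg and Guo \cite{GG} settled the case $q=2$, and Galanis, Goldberg, and Herrera-Poyatos \cite{GGH} treated real $q\geq2$. Bencs, Huijben, and Regts \cite{BHR} settled the chromatic line $y=0$, and proved hardness in regions of the $(q,y)$-space where series-parallel gadgets suffice. For $q=0$, which corresponds to the reliability polynomial, Bencs, Piombi, and Regts \cite{BPR} proved hardness at the non-real points with $|y|>1$, and their gadgets also reach some points just inside the unit circle. Several of these results hold even for planar graphs.

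These works leave open sets of parameters undecided; see Remark~\ref{rem:sp}. We complete the classification.

\begin{theorem}\label{thm:main}
Let $(q,y)$ be admissible and let $g\geq3$. There is an integer $\Delta$ such that, for any fixed $0<\delta<1$ and $0<\theta<\pi/2$, each of the following problems is $\sharpP$-hard on simple graphs $G=(V,E)$ of girth at least $g$ and maximum degree at most $\Delta$:
\begin{enumerate}[\normalfont(i)]
\item computing $|Z(G;q,y)|$ up to a multiplicative factor $2^{|E|^{1-\delta}}$;
\item computing $\arg Z(G;q,y)\in\mathbb{R}/2\pi\mathbb{Z}$ up to an additive error $\theta$.
\end{enumerate}
\end{theorem}

Hardness refers to polynomial-time Turing reductions, and any answer is accepted when $Z(G;q,y)=0$. Up to explicit factors, the flow polynomial at $q$ is $T_G(0,1-q)$, and the reliability polynomial at failure probability $p$ is $T_G(1,1/p)$. Hence \eqref{eq:tutte} gives the following.

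\begin{corollary}\label{cor:tutte}
At every algebraic point $(x,y)\notin\mathbb{R}^2$ with $y\neq1$, either the Tutte polynomial can be evaluated exactly in polynomial time, or its modulus and its argument are both $\sharpP$-hard to approximate. The flow polynomial and the reliability polynomial are $\sharpP$-hard to approximate at every non-real algebraic number.
\end{corollary}

The graphs behind the proof are built as follows. The \emph{theta graph} $G_{k,m}$ consists of two terminals $s$ and $t$ and $m$ internally disjoint paths of length $k$ between them. Let $G_{k,m,r}$ be its $r$-fold cone: we add $r$ vertices, adjacent to each other and to all vertices of $G_{k,m}$. See Figure~\ref{fig:graph}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8,dot/.style={circle,fill=black,inner sep=1.8pt}]
\node[dot,label=left:$s$] (s) at (0,0) {};
\node[dot,label=right:$t$] (t) at (9,0) {};
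\node[circle,draw,thick,inner sep=2.2pt] (a) at (4.5,3.4) {};
\foreach \r/\h in {1/1.2,2/0,3/-1.2} {
  \foreach \i in {1,...,4} {
    \node[dot] (v\r-\i) at ({1.8*\i},\h) {};
    \draw[dashed,gray] (a) -- (v\r-\i);
  }
  \draw[thick] (s) -- (v\r-1) -- (v\r-2) -- (v\r-3) -- (v\r-4) -- (t);
}
\draw[dashed,gray] (a) to[bend right=25] (s);
\draw[dashed,gray] (a) to[bend left=25] (t);
\end{tikzpicture}
\caption{The graph $G_{5,3,1}$. The dashed edges are the cone edges.}
\label{fig:graph}
\end{figure}

The main obstacle is to find a gadget that behaves like a single edge whose weight has modulus greater than $1$. Once the state of the two terminals of a theta graph is fixed, its paths become independent, so that a tiny effect on one path is raised to the $m$-th power. The cone vertices replace $q$ by $q-r$, and this allows us to give the tiny effect the direction we need. From such a gadget we then simulate every complex weight, and we count minimum cuts by locating the zero of a linear function.

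\subsection*{How this proof was found}
The starting point was Ferroni's use of the graphs $G_{k,m}$ to disprove the $\gamma$-positivity conjecture for symmetric edge polytopes \cite{Fer}. He fixes the potential difference between the terminals and obtains a formula made of powers of one-path polynomials. Proposition~\ref{prop:formula} is the analogous computation with colors in place of potentials. For the Potts model, theta graphs go back to Sokal \cite{Sok}, who also used cones to translate chromatic roots. Cones are used in the same way in \cite{BHR} on the line $y=0$. The additional observation here is that cones are available at every admissible point where they are needed: their edges can be simulated approximately, and a single gadget of fixed size is enough. The argument was worked out by an AI system and relies on no computer calculation.

\section{The proof}

Fix an admissible pair $(q,y)$. We allow each edge $e$ to carry its own weight $y_e\in\C$, and replace $(y-1)^{|A|}$ by $\prod_{e\in A}(y_e-1)$ in the definition of $Z$. For a weighted graph $H$ with distinct terminals $s$ and $t$, let $c'(A)$ be the number of components of $(V(H),A)$ containing no terminal, and put
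\[
\Zeq(H)=\sum_{A}q^{c'(A)}\prod_{e\in A}(y_e-1),\qquad
\Zne(H)=\sum_{A\text{ not joining }s,t}q^{c'(A)}\prod_{e\in A}(y_e-1).
\]
When $q\geq2$ is an integer, these are sums over the $q$-colorings of the vertices in which $s$ and $t$ have prescribed equal, respectively distinct, colors. Each coloring contributes the product of the weights of its monochromatic edges. Likewise, $Z$ is the sum over colorings in which one vertex has a prescribed color. All three quantities are polynomials in $q$, so identities among them can be checked on colorings.

If $\Zne(H)\neq0$, the \emph{effective weight} of $H$ is $y_H=\Zeq(H)/\Zne(H)$. Summing over the colors of the inner vertices of $H$ gives the \emph{substitution rule}: replacing an edge of weight $y_H$ by a copy of $H$ multiplies each of $Z$, $\Zeq$, and $\Zne$ by $\Zne(H)$.

A path with weights $y_1,\ldots,y_k$ has transfer matrices $(y_j-1)I+J$, where $J$ is the all-ones matrix. Therefore it satisfies
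\begin{equation}\label{eq:path}
\Zeq-\Zne=\prod_j(y_j-1),\qquad
\Zne=\frac1q\Bigl(\prod_j(y_j+q-1)-\prod_j(y_j-1)\Bigr),
\end{equation}
where the last expression is read as a polynomial in $q$. Two edges of weights $a$ and $b$ have effective weight $ab$ in parallel, and
\[
a\bowtie b=\frac{ab+q-1}{a+b+q-2}=1+\frac{(a-1)(b-1)}{a+b+q-2}
\]
in series, provided that the denominator is nonzero.

A \emph{gadget} is a two-terminal graph $H$ with $\Zne(H)\neq0$, all of whose edges have weight $y$. Let $S$ be the set of effective weights of gadgets, and let $\Sbar$ be its closure in $\C$. By the substitution rule, a graph with weights in $S$ and $\Zne\neq0$ has its effective weight in $S$. By continuity, the same holds for $\Sbar$. In particular, both sets are closed under multiplication, and under $\bowtie$ whenever it is defined.

We shall twice use the following fact. If $\tau$ is not real and $\alpha\neq0$, then the \emph{limit directions} of the sequence $\alpha\tau^k$, that is, the subsequential limits of $\alpha\tau^k/|\alpha\tau^k|$, form either the whole unit circle or the vertex set of a regular polygon with at least three vertices. So one of them has positive real part, and together they generate $\C$ as a convex cone.

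Write $(a)_r=a(a-1)\cdots(a-r+1)$.

\begin{proposition}\label{prop:formula}
Give weight $w$ to the path edges of $G_{k,m,r}$ and weight $0$ to its cone edges. If $q'=q-r$ is nonzero, then
\begin{align*}
\Zeq(G_{k,m,r})&=(q-1)_r\left(\frac{(w+q'-1)^k+(q'-1)(w-1)^k}{q'}\right)^{m},\\
\Zne(G_{k,m,r})&=(q-2)_r\left(\frac{(w+q'-1)^k-(w-1)^k}{q'}\right)^{m}.
\end{align*}
\end{proposition}

\begin{proof}
Both sides are polynomials in $q$, so we may check the identities for integers $q\geq r+2$. In a coloring of nonzero weight, the cone vertices have distinct colors, and these colors appear nowhere else. They can be chosen in $(q-1)_r$ ways if the terminals have equal colors, and in $(q-2)_r$ ways otherwise. The $m$ paths are then colored independently with the remaining $q'$ colors. Each contributes the value given by \eqref{eq:path} with $q'$ in place of $q$.
\end{proof}

\begin{proposition}\label{prop:escape}
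The set $S$ contains an element of modulus greater than $1$.
\end{proposition}

\begin{proof}
Suppose not, so that $\Sbar$ lies in the closed unit disk. Note that $y\in S$.

Assume first that $q=2$. Then $y$ is not real and $y\neq\pm i$. If $|y|<1$, then $0=\lim y^n$ lies in $\Sbar$, and so does $0\bowtie y=1/y$. If $|y|=1$, then $y^{-1}$ is a limit of powers of $y$, so $\Sbar$ contains $y\bowtie y^{-1}=1/\Re y$. In both cases we have left the disk. Hence $q\neq2$.

We next show that $0\in\Sbar$. Otherwise $\Sbar$ is a compact subsemigroup of the unit circle, and therefore a closed subgroup. It is nontrivial because $y\neq1$. For $a\in\Sbar\setminus\{1\}$, put $u=2-a-a^{-1}>0$. Either $u=q$, or
\begin{equation}\label{eq:circle}
a\bowtie a^{-1}=\frac{q}{q-u}\in\Sbar .
\end{equation}
In the second case $|q|=|q-u|$, that is, $u=2\Re q$. So $u$ takes at most two values, and if it takes two, they are $q$ and $2q$. A group of order $n$ gives $\lfloor n/2\rfloor$ values of $u$, and hence $\Sbar$ has order $n\in\{2,3,4,5\}$. Each case is impossible.
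\begin{itemize}
\item If $n=5$, the values of $u$ are $(5\pm\sqrt5)/2$, and their ratio is not $2$.
\item If $n=4$, the values of $u$ are $2$ and $4$, which forces $q=2$.
\item If $n=3$, then $y=e^{\pm2\pi i/3}$ and $u=3$. Since $(q,y)$ is not special, $q\neq3$. By \eqref{eq:circle}, $\zeta=q/(q-3)$ is a primitive cube root of unity, so $q=3\zeta/(\zeta-1)=1-\zeta$. But then $\Sbar$ contains $\zeta^2\bowtie\zeta^2=(\zeta^4-\zeta)/(3\zeta^2)=0$.
\item If $n=2$, then $y=-1$, so $q$ is not real. Then $q/(q-4)$ is not real, contrary to \eqref{eq:circle}.
\end{itemize}
Thus $0\in\Sbar$.

If $q\geq3$ is an integer, then $0\bowtie0=(q-1)/(q-2)>1$, a contradiction. So $q$ is not a positive integer, and $(q-1)_r$ and $(q-2)_r$ are nonzero for all $r$. Take $w=y$ if $q$ is real, and $w=0$ otherwise. Choose $r$ so large that $q'=q-r$ satisfies $|w+q'-1|>|w-1|$, and put
\[
\tau=\frac{w-1}{w+q'-1}.
\]
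Then $q'\neq0$ and $0<|\tau|<1$. Exactly one of the nonzero numbers $q'$ and $w-1$ is real, so $\tau^{-1}=1+q'/(w-1)$ is not real. By Proposition~\ref{prop:formula}, the set $\Sbar$ contains
\begin{equation}\label{eq:power}
\frac{(q-1)_r}{(q-2)_r}\left(1+\frac{q'\tau^k}{1-\tau^k}\right)^{m}
\qquad\text{for all }k,m\geq1.
\end{equation}
The expression in parentheses has modulus $1+\Re(q'\tau^k)+O(|\tau|^{2k})$. Some limit direction of $q'\tau^k$ has positive real part, so this modulus exceeds $1$ for some $k$. For this $k$, the numbers \eqref{eq:power} are unbounded as $m\to\infty$, which is the final contradiction.
\end{proof}

\begin{corollary}\label{cor:dense}
The set $S$ is dense in $\C$.
\end{corollary}

\begin{proof}
The set $S$ has a non-real element $a$: we can take $y$ itself or, if $y$ is real, $y\bowtie y$. Let $b\in S$ satisfy $|b|>1$. Taking $w=b$ if $b$ is not real, and $w=ab^n$ with $n$ large otherwise, we get a non-real $w\in S$ with $|w|>1$.

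Put $\psi(\rho)=(e^{q\rho}-1)/q$ if $q\neq0$, and $\psi(\rho)=\rho$ if $q=0$. By \eqref{eq:path}, a path with weights $1+1/\psi(\rho_j)$ has effective weight $1+1/\psi(\sum_j\rho_j)$, provided that $\psi(\sum_j\rho_j)\neq0$. Since $\psi(\rho)=\rho+O(\rho^2)$, for all large $n$ we can write
\[
w^n=1+1/\psi(\rho_n),\qquad \rho_n=w^{-n}(1+o(1)).
\]
Let $\Lambda$ be the additive semigroup generated by these $\rho_n$. As $\rho_n\to0$, the closure of $\Lambda$ contains the ray through each limit direction of $w^{-n}$. It is therefore all of $\C$. The set $S$ contains $1+1/\psi(\rho)$ for every $\rho\in\Lambda$ with $\psi(\rho)\neq0$. These numbers are dense, because $\psi$ is continuous and omits at most one value.
\end{proof}

Density can be made effective by covering a disk with images of contractions. This technique is due to Bez\'akov\'a, Galanis, Goldberg, and \v{S}tefankovi\v{c} \cite{BGGS}, and was adapted to the Potts model in \cite{BHR}. We give a version that keeps the degrees bounded.

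\begin{proposition}\label{prop:fast}
There is a constant $\Delta_0$ with the following property. Given $\xi\in\Q(i)$ and a rational $0<\varepsilon<1$, one can construct in polynomial time a gadget $H$ of maximum degree at most $\Delta_0$ with $|y_H-\xi|\leq\varepsilon$, and compute $\Zeq(H)$ and $\Zne(H)$ exactly.
\end{proposition}

\begin{proof}
For $a\neq0$ and $b\notin\{1,1-q\}$, the map $f_{a,b}(z)=a\,(z\bowtie b)$ is a M\"obius transformation, of determinant $a(b-1)(b+q-1)$. Call $(a,b)$ \emph{good} if $a\in S$ and $b=b_0\bowtie b_0$ for some $b_0\in S$. Good pairs are dense in $\C^2$ by Corollary~\ref{cor:dense}.

Let $(a,b)$ be good, and let $H$ be a gadget with $f_{a,b}(y_H)\neq\infty$. Put $H$ in series between two gadgets for $b_0$, and put the result in parallel with a gadget for $a$. As \eqref{eq:path} is symmetric in the weights, this yields a gadget of effective weight $f_{a,b}(y_H)$. The operation adds a fixed number of edges, turns the terminals of $H$ into inner vertices, and multiplies $(\Zeq,\Zne)$ by a fixed matrix.

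Fix an integer $d>|q|+5$, and let $D$ and $D'$ be the closed disks of radii $1$ and $3$ around $d$. Every point $\xi$ of the Riemann sphere equals $f_{a,b}(d)$ for some $a\neq0$ and $b\notin\{1,1-q\}$. Indeed, for $\xi=0$ take $b=(1-q)/d$, for $\xi=\infty$ take $b=2-q-d$, and otherwise take $b$ close to $1$ and $a=\xi/(d\bowtie b)$. As $b\to1$, the function $z\bowtie b$ tends to $1$ uniformly on a neighborhood of $D'$. So for $\xi\in D$ we can also arrange that $f_{a,b}$ has no pole on $D'$ and satisfies $|f_{a,b}'|<1/2$ there.

These conditions, and the condition that $f_{a,b}^{-1}(\xi)$ lies in the interior of $D$, persist when $(a,b)$ is moved to a nearby good pair. By compactness, there are finite families $\mathcal F$ and $\mathcal F'$ of maps given by good pairs such that:
\begin{itemize}
\item the sets $f(D)$ with $f\in\mathcal F$ cover the Riemann sphere;
\item the sets $f(D)$ with $f\in\mathcal F'$ cover $D$, and each $f\in\mathcal F'$ is $\frac12$-Lipschitz on $D'$.
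\end{itemize}
Fix these families, and fix a gadget $H_0$ with $y_{H_0}\in D$.

Given $\xi$, choose $f_0\in\mathcal F$ with $z_0=f_0^{-1}(\xi)\in D$. For $j=1,\ldots,L$, choose $f_j\in\mathcal F'$ with $z_j=f_j^{-1}(z_{j-1})\in D$. Put $u_L=y_{H_0}$ and $u_{j-1}=f_j(u_j)$. By descending induction, $|u_j-z_j|\leq2^{1+j-L}$, and in particular $u_j\in D'$. M\"obius transformations are Lipschitz in the chordal metric. Hence, for a suitable $L=O(\log(2+|\xi|)+\log(1/\varepsilon))$, the point $f_0(u_0)$ is finite and lies within $\varepsilon$ of $\xi$.

Applying the operations for $f_L,\ldots,f_1,f_0$ to $H_0$ gives the required gadget. Each vertex receives edges in at most two steps, so the degrees are bounded. All computations and comparisons take place in the fixed number field $\Q(i,q,\bar q,y,\bar y)$, on numbers of polynomial size, and can be done in polynomial time.
\end{proof}

The last step follows the strategy of Goldberg and Jerrum \cite{GJ14}. We use the theorem of Provan and Ball \cite{PB} that, given a graph and two vertices $s$ and $t$, it is $\sharpP$-complete to count the edge sets of minimum cardinality that separate $s$ from $t$.

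\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with two simplifications. First, there are arbitrarily large $k$ for which a path of length $k$ is a gadget whose effective weight $y_k$ makes $(q,y_k)$ admissible. If $q=0$, then $y_k=1+(y-1)/k$, and every $k$ works. If $q\neq0$, put $x=1+q/(y-1)\neq1$. By \eqref{eq:path}, $y_k=1+q/(x^k-1)$ whenever $x^k\neq1$. If $x$ is a root of unity, choose $k$ with $x^k=x$. If it is not, then $(q,y_k)$ is never special, since that would make $x^k$ a root of unity. In this case every $k$ works for non-real $q$, while for real $q$ the number $x$ is not real and we choose $k$ with $x^k$ not real. Take such a $k\geq g$ and subdivide every edge into $k$ edges. By the substitution rule, it suffices to prove hardness at all admissible points for graphs of bounded degree, with parallel edges allowed and no condition on the girth.

Second, gluing $\ell$ copies of a graph in a chain along cut vertices raises $Z$ to the $\ell$-th power, preserves the girth, and at most doubles the maximum degree. Taking $\ell\geq(1000|E|)^{1/\delta}$, we see that an oracle for (i) yields $|Z|$ up to a factor $1.001$. So we may assume this accuracy.

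Now let $(G,s,t)$ be an instance of the cut-counting problem, with $n$ edges. We may assume that $G$ is connected and loopless. Let $\kappa$ be the minimum size of a cut separating $s$ from $t$, which is computable in polynomial time, and let $N\leq2^n$ be the number of such cuts of size $\kappa$. Replace each vertex $v$ by a path on $\deg v$ vertices, attach each edge at $v$ to its own vertex of this path, and replace every path edge by a bundle of $n+1$ parallel edges. Choose the new terminals on the paths of $s$ and $t$. The resulting graph $G'$ has the same minimum cuts as $G$. Let $h$ be its number of edges.

Give every edge of $G'$ the weight $M$. As polynomials in $M$,
\[
\Zeq(G')=M^h+\text{lower terms},\qquad
\Zne(G')=NM^{h-\kappa}+\text{lower terms}.
\]
To see this for integers $q\geq2$, note that only the constant coloring has no bichromatic edge. If $s$ and $t$ have distinct colors, the bichromatic edges separate them. Deleting a minimum cut leaves exactly two components, so each minimum cut arises from exactly one coloring. The coefficients are polynomials in $q$, so the claim holds for all $q$. In each of the two polynomials, the moduli of the coefficients add up to at most $B=3^h\lceil1+|q|\rceil^{|V(G')|}$.

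Let $\eta=2^{-n}\eta_0$, where $0<\eta_0\leq10^{-3}$ is a small rational constant depending on $\theta$, and take $M=\lceil2B/\eta\rceil$. Regard each bundle as one edge of weight $M^{n+1}$, so that $G'$ has maximum degree at most $3$. Using Proposition~\ref{prop:fast}, replace the weights $M$ and $M^{n+1}$ by effective weights of gadgets. Polynomially many bits of precision ensure that $\Zeq(G')$ and $\Zne(G')$ change by at most $\eta/2$. Their new values $P$ and $Q$ satisfy
\[
|M^{-h}P-1|\leq\eta,\qquad |M^{\kappa-h}Q-N|\leq\eta .
\]
Put $z^*=(1-q)Q/P$. Since $q\neq1$, we get
\begin{equation}\label{eq:root}
\left|\frac{M^\kappa z^*}{1-q}-N\right|\leq\frac{\eta(N+1)}{1-\eta}<\frac14 .
\end{equation}
Hence $N$ is determined by an approximation of $z^*$ with error less than $|1-q|M^{-\kappa}/4$.

Substitute the chosen gadgets for the edges of $G'$, and join $s$ to $t$ by one more gadget $H$ from Proposition~\ref{prop:fast}. The resulting graph $G_H$ has maximum degree at most $4\Delta_0$, and
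\[
Z(G_H;q,y)=C_H\bigl(y_HP+(q-1)Q\bigr)=C_H\,P\,(y_H-z^*),
\]
where $C_H\neq0$ is the product of the values $\Zne$ of all the gadgets used. We know $C_H$ exactly, and we know $P$ up to a relative error $\eta$. So the oracle gives the modulus or the argument of $y_H-z^*$, with a slightly larger error, whenever $y_H\neq z^*$.

Suppose that we know $z\in\Q(i)$ and a rational $R>0$ with $|z^*-z|\leq R$. By \eqref{eq:root}, we can start with $z=0$ and $R=2^{n+1}\lceil1+|q|\rceil$. We show that either oracle allows us to shrink $R$ by a constant factor.

For (i), put $u=(z^*-z)/R$. For each $\omega\in\{\pm1,\pm i\}$, choose $H$ with $y_H$ within $R/100$ of $z+2R\omega$. Then $y_H\neq z^*$, and the oracle gives $|y_H-z^*|$ up to a factor $1.01$. This determines $|u-2\omega|\leq3$ with error less than $0.05$. The identities
\[
8\Re u=|u+2|^2-|u-2|^2,\qquad 8\Im u=|u+2i|^2-|u-2i|^2
\]
then determine $\Re u$ and $\Im u$ with errors less than $0.08$. So we can move $z$ and replace $R$ by $R/2$.

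For (ii), fix $\theta'$ with $\max(\theta,\pi/4)<\theta'<\pi/2$, and rationals $\varepsilon>0$ and $\lambda<1$ with $(1+\varepsilon)\sin\theta'+\varepsilon\leq\lambda$. Choose $H$ with $|y_H-z|\leq\varepsilon R$. If $\eta_0$ is small enough, the oracle gives a unit vector $\omega$ such that $z^*$ lies in the closed circular sector with apex $y_H$, axis $\omega$, half-angle $\theta'$, and radius $R'=(1+\varepsilon)R$. This is true even when $y_H=z^*$ and the answer is arbitrary. A point of the sector at distance $\sigma R'$ from the apex, where $0\leq\sigma\leq1$, has squared distance at most
\[
R'^2\bigl(\sigma^2-2\sigma\cos^2\theta'+\cos^2\theta'\bigr)\leq R'^2\sin^2\theta'
\]
from $y_H+R'\omega\cos\theta'$. The inequality holds at $\sigma=0$ and $\sigma=1$, and hence in between by convexity. We move $z$ to a rational point within $\varepsilon R$ of $y_H+R'\omega\cos\theta'$, and replace $R$ by $\lambda R$.

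In both cases, polynomially many steps on numbers of polynomial size locate $z^*$ precisely enough to recover $N$ from \eqref{eq:root}.
\end{proof}

\begin{remark}\label{rem:sp}
Series-parallel gadgets are not enough for Proposition~\ref{prop:escape}. Suppose that the Tutte coordinates satisfy $|x|,|y|\leq1/16$, so that $|1-q|\leq33/256$. To a gadget $H$ attach $x_H=(1-q-y_H)/(1-y_H)$, and note that this relation is symmetric in $x_H$ and $y_H$. Parallel composition multiplies the numbers $y_H$, and series composition multiplies the numbers $x_H$. If one of $x_H$ and $y_H$ has modulus at most $1/16$, then the other has modulus at most $49/240<1/4$. By induction, every series-parallel gadget has $|x_H|,|y_H|\leq1/4$.
\end{remark}

\begin{remark}
Theorem~\ref{thm:main} leaves no non-real case open for $Z$. For the Tutte polynomial it says nothing about the line $y=1$, which the change of variables \eqref{eq:tutte} collapses to a point. On that line, the non-real points with $|x|>1$ are hard by \cite{BPR} and planar duality, and we do not settle the disk $|x|\leq1$. We also make no claim about planar inputs, since the graphs $G_{k,m,r}$ are not planar in general.
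\end{remark}

\subsection*{Acknowledgments}

This note owes its starting point to \cite{Fer}. Its treatment of gadgets and oracles builds on the framework developed in \cite{Sok,GJ14,GG,BGGS,GGH,BHR,BPR}.

\end{document}
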